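\documentclass[11pt,reqno]{amsart}

\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\Met}{Met}
\DeclareMathOperator{\BMet}{BMet}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}_X}
\newcommand{\Cc}{\mathfrak{C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\R}{\mathbb{R}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Lipschitz-free spaces of generic metrics]
{If the Metric Is Generic, Then Its Lipschitz-Free Space Has the Approximation Property}
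\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a metrizable space, and give the space of its compatible metrics the topology of uniform convergence. We prove, with no further assumption on $X$, that the Lipschitz-free space $\F(X,d)$ has the approximation property for a comeager set of metrics $d$. If $X$ is infinite and compact, then for generic $d$ the space $\F(X,d)$ has the metric approximation property and is isomorphic to Johnson's space $C_1$. Thus there is a generic isomorphism type, and it is the same for all infinite compacta. For nondiscrete, second-countable, locally compact $X$, we find the generic isomorphism type in every component of the space of metrics. The bounded approximation property is generic exactly when $X$ is compact, and it is generic among bounded metrics exactly when $X$ is locally compact. The proofs use partitions of unity whose Lipschitz estimates survive small uniform perturbations of the metric.
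\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a nonempty metrizable space, and let $\Met(X)$ be the set of metrics that induce its topology. We give $\Met(X)$ the topology defined by the extended distance
\[
 \D(d,e)=\sup_{x,y\in X}\abs{d(x,y)-e(x,y)}.
\]
Each $d\in\Met(X)$ determines a Banach space, the \emph{Lipschitz-free space} $\F(X,d)$. It is the completion of the finitely supported measures of total mass zero under the optimal transport norm. Its dual is the space of Lipschitz functions modulo constants.

Ishiki proved that $\Met(X)$ is always a Baire space \cite{ishiki-baire}. Building on work of Koshino \cite{koshino} and of Ishiki and Uda \cite{ishiki-uda}, he then showed that $\Met(X)$ is Borel among the continuous pseudometrics if and only if it is completely metrizable, and that this happens exactly for $\sigma$-compact $X$ \cite{ishiki-borel}. These results settle the foundations of the category method in $\Met(X)$. The purpose of that method is to describe generic metrics, that is, to find the properties which hold on a comeager set.

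For Lipschitz-free spaces, this question goes back to Godefroy. There are compact metric spaces whose free spaces fail the approximation property (AP) \cite{godefroy-ozawa}, and they can be chosen homeomorphic to the Cantor set \cite{hlp}. Godefroy asked how such metrics are distributed among all metrics on the Cantor set \cite[Problem~6.6]{godefroy}. Talimdjioski proved that they are dense, while the metric approximation property (MAP) is generic \cite{talimdjioski-cantor}. Smith and Talimdjioski considered the proper metrics on a second-countable locally compact space. They proved that the MAP is dense, that it is generic if the space is zero-dimensional, and that failure of the AP is dense if the space is uncountable \cite{smith-talimdjioski}. Talimdjioski then proved that the MAP is generic on strongly countable-dimensional compacta \cite{talimdjioski-scd}. As far as we know, the problem has remained open for general compacta, including the Hilbert cube, and for spaces that are not locally compact.

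Our first theorem solves it for all metrizable spaces.

\begin{theorem}\label{thm:ap}
Let $X$ be a metrizable space. Then $\F(X,d)$ has the AP for generic $d\in\Met(X)$.
\end{theorem}

For compact $X$ we identify the generic free space itself. Recall that \emph{Johnson's space} $C_1$ is the $\ell_1$-sum of a sequence of finite-dimensional spaces that is dense for the Banach--Mazur distance \cite{johnson-factoring}.

\begin{theorem}\label{thm:compact}
Let $X$ be an infinite compact metrizable space. Then, for generic $d\in\Met(X)$, the space $\F(X,d)$ has the MAP and is isomorphic to $C_1$.
\end{theorem}

Thus a convergent sequence, the Cantor set, an arc and the Hilbert cube all have the same generic free space up to isomorphism. We know of no earlier result giving a generic isomorphism type, even for the Cantor set. It follows that the generic free space over an infinite compactum has a Schauder basis, since $C_1$ has one \cite{jrz}. It also follows that its dual fails the AP, since $C_1^*$ contains a complemented copy of the dual of every separable Banach space \cite{johnson-universal}.

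If $X$ is not compact, then $\Met(X)$ is disconnected. The component of $d_0\in\Met(X)$ is
\[
 \Cc(d_0)=\{d\in\Met(X)\mid\D(d,d_0)<\infty\};
\]
see \cite[Theorem~1.2]{ishiki-borel}. A \emph{net} in $(X,d_0)$ is a uniformly discrete subset $N_0$ with $\sup_{x\in X}d_0(x,N_0)<\infty$. For the spaces in the next theorem, every component has a generic isomorphism type, which can be read off from a net.

\begin{theorem}\label{thm:components}
Let $X$ be a nondiscrete, second-countable, locally compact metrizable space. Let $d_0\in\Met(X)$, and let $N_0$ be a net in $(X,d_0)$. Then, for generic $d\in\Cc(d_0)$,
\[
 \F(X,d)\simeq\F(N_0,d_0)\oplus C_1.
\]
If $d_0$ is bounded or proper, then $\F(X,d)\simeq C_1$ for generic $d\in\Cc(d_0)$. If $d_0$ is proper, then $\F(X,d)$ also has the MAP for generic $d\in\Cc(d_0)$.
\end{theorem}

We next consider the bounded approximation property (BAP). Here the answer depends on the topology of $X$. Write $\BMet(X)$ for the component consisting of the bounded metrics.

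\begin{theorem}\label{thm:bap}
For a metrizable space $X$, the following conditions are equivalent.
\begin{enumerate}[label=\textup{(K\arabic*)}]
\item\label{k:compact} $X$ is compact.
\item\label{k:map} $\F(X,d)$ has the MAP for generic $d\in\Met(X)$.
\item\label{k:bap} $\F(X,d)$ has the BAP for generic $d\in\Met(X)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:bap-bounded}
For a metrizable space $X$, the following conditions are equivalent.
\begin{enumerate}[label=\textup{(L\arabic*)}]
\item\label{l:lc} $X$ is locally compact.
\item\label{l:bounded} $\F(X,d)$ has the BAP for generic $d\in\BMet(X)$.
\item\label{l:nonmeager} The metrics $d$ for which $\F(X,d)$ has the BAP form a nonmeager subset of $\Met(X)$.
\end{enumerate}
In particular, if $X$ is not locally compact, then the generic free space over $X$ has the AP and fails the BAP.
\end{theorem}

The last assertion applies to the rationals, the irrationals and Hilbert space. The implications \ref{k:bap}$\Rightarrow$\ref{k:compact} and \ref{l:nonmeager}$\Rightarrow$\ref{l:lc} use the recent negative solution of Kalton's problem on uniformly discrete spaces \cite{openai}. Theorems~\ref{thm:ap}--\ref{thm:components} do not depend on it, and neither does the following complement.

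\begin{theorem}\label{thm:ell1}
Let $X$ be an infinite metrizable space of weight $\kappa$. Then the metrics $d\in\BMet(X)$ with $\F(X,d)\simeq\ell_1(\kappa)$ are dense in $\BMet(X)$. They form a meager set unless $X$ is discrete.
\end{theorem}

Here is the plan of the proof of Theorem~\ref{thm:ap}. A partition of unity indexed by a net $N$ sends each point of $X$ to a probability measure on $N$. If this map is Lipschitz, it gives an operator from $\F(X,d)$ to $\F(N,d)$. This is the mechanism of the gentle partitions of Lee and Naor \cite{lee-naor}, which Lancien and Perneck\'a applied to approximation properties \cite{lancien-pernecka}. Changing the metric so that a given partition becomes Lipschitz is an idea of \cite{smith-talimdjioski}. Ishiki adds a pseudometric pulled back along a partition of unity in a similar way \cite{ishiki-baire}.

The difficulty is to obtain estimates on an \emph{open} set of metrics. A small uniform perturbation can change the metric arbitrarily at small scales. One must then rebuild the partition, and the usual construction loses a factor that grows with the order of the cover. We avoid this loss by first adding a small pseudometric for which all the functions of the partition have very small local slopes, with a summable bound. For every nearby metric, a local infimal convolution then rebuilds the functions one at a time, at a total cost that is independent of the order.

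The rebuilt partitions are almost constant at small scales. In the locally compact case, this splits the generic free space into the free space of a net and a part that factors through $C_1$. The splitting by scales is modeled on Kalton's arguments in \cite{kalton}. Conversely, a generic metric contains complemented copies of all finite metric spaces near any nonisolated point. Together with the lifting theorem of Godefroy and Kalton \cite{godefroy-kalton}, used as in \cite{godefroy-ozawa,hlp}, this gives a complemented copy of $C_1$. Pe\l czy\'nski's decomposition method then identifies the space.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:prelim} contains the background on metrics and Banach spaces. Sections~\ref{sec:flat} and~\ref{sec:plant} give the two constructions of dense open sets of metrics. Theorem~\ref{thm:ap} is proved in Section~\ref{sec:main}, and Theorems~\ref{thm:compact} and~\ref{thm:components} in Section~\ref{sec:components}. Section~\ref{sec:bap} deals with the BAP, and Section~\ref{sec:ell1} with Theorem~\ref{thm:ell1}.

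\medskip
\noindent\textbf{Conventions and notation.}
Metric spaces are nonempty, Banach spaces are real, and operators are bounded and linear. The symbol $\simeq$ denotes linear isomorphism, and $B(x,r)$ is a closed ball. A metric is \emph{proper} if all closed balls are compact, and \emph{uniformly locally compact} if all closed balls of some fixed positive radius are compact. A set is \emph{uniformly discrete} if the distances between its distinct points have a positive lower bound. We put $\omega=\{0,1,2,\ldots\}$.

\section{Preliminaries}\label{sec:prelim}
We list the facts about $\Met(X)$, free spaces and Johnson's space that will be used. Apart from the quoted theorems, they are standard, and we include short proofs where the constants matter.

\subsection{Metrics and components}

If $d\in\Met(X)$ and $e$ is a continuous pseudometric on $X$, then $d+e\in\Met(X)$. Each component $\Cc(d_0)$ is open, so a property that is generic in $\Met(X)$ is generic in every component. If $d_0$ is proper, then so is every $d\in\Cc(d_0)$, because closed $d$-balls are closed and $d_0$-bounded.

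\begin{theorem}[{Consequence of \cite[Theorems~1.1 and~1.3]{ishiki-baire}}]\label{thm:baire}
Let $X$ be metrizable. Then $\Met(X)$ is a Baire space. For every open cover of $X$, the metrics for which this cover has a Lebesgue number form a dense open subset of $\Met(X)$.
\end{theorem}

Applying this to a cover by relatively compact open sets, we see that a generic metric on a locally compact space is uniformly locally compact.

\subsection{Lipschitz-free spaces}

Let $(M,d)$ be a metric space, and let $\mu$ be a finitely supported signed measure on $M$ of total mass zero. Write $\abs{\mu}$ for its total variation, and put
\[
 \norm{\mu}_d=\sup\Bigl\{\int f\,d\mu\Bigm| f\colon M\to\R\text{ is $1$-Lipschitz}\Bigr\}.
\]
The space $\F(M,d)$, or $\F(M)$, is the completion for this norm. We use the following basic facts; see \cite{weaver}. The Dirac measures satisfy $\norm{\delta_x-\delta_y}_d=d(x,y)$. Every $L$-Lipschitz map $\Gamma$ from $M$ to a Banach space $E$ has a unique \emph{linearization} $\widehat\Gamma\colon\F(M)\to E$ with
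\[
 \widehat\Gamma(\delta_x-\delta_y)=\Gamma(x)-\Gamma(y),\qquad\norm{\widehat\Gamma}\le L.
\]
In particular, a Lipschitz map $q\colon M\to M'$ induces an operator $q_*\colon\F(M)\to\F(M')$. For $N\subseteq M$, the space $\F(N)$ is isometrically a subspace of $\F(M)$. Multiplying $d$ by a positive constant does not change the isometry type of $\F(M,d)$.

By Kantorovich duality, $\norm{\mu}_d$ is the least cost of transporting $\mu^+$ to $\mu^-$. The transported mass is $\abs{\mu}/2$. Hence, if $e$ is another metric and $\theta\ge0$, then
\begin{equation}\label{eq:perturb}
 d\le e+\theta\quad\Longrightarrow\quad\norm{\mu}_d\le\norm{\mu}_e+\tfrac12\theta\abs{\mu}.
\end{equation}
Likewise, if the distances between distinct points of the support of $\mu$ lie in $[s,\theta]$, then
\begin{equation}\label{eq:variation}
 \tfrac12s\abs{\mu}\le\norm{\mu}_d\le\tfrac12\theta\abs{\mu}.
\end{equation}
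So the free space of a bounded uniformly discrete space is isomorphic to $\ell_1(I)$ for some set $I$.

We say that the identity of $E$ \emph{factors through $F$ with constant $c$} if $\Id_E=BA$ for some operators $A\colon E\to F$ and $B\colon F\to E$ with $\norm{A}\norm{B}\le c$. In that case $E$ is isomorphic to a complemented subspace of $F$. The next lemma is a form of Kalton's decomposition into annuli \cite[Section~4]{kalton}.

\begin{lemma}\label{lem:cutoff}
Let $M$ be a metric space and let $o\in M$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $R,L>0$, there is an operator $S_{R,L}$ on $\F(M)$ of norm at most $1+1/L$ that fixes $\F(B(o,R))$ pointwise and has range in $\F(B(o,Re^L))$.
\item The identity of $\F(M)$ factors through $\bigl(\bigoplus_{j\in\omega}\F(B(o,e^{j+1}))\bigr)_{\ell_1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\abs{x}=d(o,x)$ and $\delta(x)=\delta_x-\delta_o$. For a real function $w$ on $M$,
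\begin{equation}\label{eq:leibniz}
 \norm{w(x)\delta(x)-w(y)\delta(y)}\le\abs{w(y)}\,d(x,y)+\abs{x}\,\abs{w(x)-w(y)}.
\end{equation}
Assume that $\abs{x}\le\abs{y}$. If $x=o$, the last term vanishes. Otherwise we use $\abs{x}\log(\abs{y}/\abs{x})\le\abs{y}-\abs{x}\le d(x,y)$.

Let $\chi_{R,L}(x)$ be $1$ for $\abs{x}\le R$, let it be $0$ for $\abs{x}\ge Re^L$, and let it be $1-L^{-1}\log(\abs{x}/R)$ in between. By \eqref{eq:leibniz}, the map $x\mapsto\chi_{R,L}(x)\delta(x)$ is $(1+1/L)$-Lipschitz. Its linearization proves (i).

For (ii), put $\chi_j=\chi_{e^j,1}$, $w_0=\chi_0$, and $w_j=\chi_j-\chi_{j-1}$ for $j\ge1$. Then $w_j\ge0$, $\sum_jw_j=1$, and $\sum_j\abs{w_j(x)-w_j(y)}\le2\log(\abs{y}/\abs{x})$ for $x\ne o$. Hence $x\mapsto(w_j(x)\delta(x))_j$ is $3$-Lipschitz into the $\ell_1$-sum. Summation of the coordinates is a left inverse of its linearization.
\end{proof}

\begin{theorem}[{Godefroy--Kalton, \cite[Theorem~3.1]{godefroy-kalton}}]\label{thm:lifting}
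Let $E$ be a separable Banach space, and let $\beta\colon\F(E)\to E$ be the linearization of the identity map. Then $\beta$ has a linear right inverse of norm at most one.
\end{theorem}

\begin{corollary}\label{cor:finite}
For every finite-dimensional Banach space $E$, there is a finite metric space $M$ such that the identity of $E$ factors through $\F(M)$ with constant $3$.
\end{corollary}

\begin{proof}
Let $U$ be the right inverse given by Theorem~\ref{thm:lifting}. Approximating the images of a basis, we find a finite $M\subseteq E$ and $V\colon E\to\F(M)$ with $\norm{V-U}\le1/2$. Then $\norm{\beta V-\Id}\le1/2$. So $V(\beta V)^{-1}$ is a right inverse of $\beta|_{\F(M)}$ of norm at most $3$.
\end{proof}

\subsection{Approximation properties and Johnson's space}

A Banach space has the \emph{AP} if its identity can be approximated uniformly on each compact set by operators of finite rank. It has the \emph{$\lambda$-BAP} if these operators can be chosen of norm at most $\lambda$, and the \emph{BAP} if this holds for some $\lambda$. The \emph{MAP} is the $1$-BAP. Every $\ell_1$-sum of finite-dimensional spaces has the MAP. If the identity of $E$ factors with constant $c$ through a space with the $\lambda$-BAP, then $E$ has the $c\lambda$-BAP.

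\begin{lemma}\label{lem:limit}
Let $T_k$, $k\in\omega$, be operators on $E$ of norm at most $c$ that converge strongly to the identity. Assume that the range of $T_k$ lies in a closed subspace $E_k$. If every $E_k$ has the AP, then $E$ has the AP. If every $E_k$ has the $\lambda$-BAP, then $E$ has the $c\lambda$-BAP.
\end{lemma}

\begin{proof}
The convergence is uniform on each compact set $K$. Fix a large $k$, and compose $T_k$ with a finite-rank operator on $E_k$ that is close to the identity on $T_k(K)$.
\end{proof}

Lemmas~\ref{lem:cutoff}(i) and~\ref{lem:limit}, together with \eqref{eq:variation}, give Kalton's observation that the free space of a uniformly discrete space has the AP \cite[Proposition~4.4]{kalton}. His question about the BAP was answered recently.

\begin{theorem}[{\cite{openai}}]\label{thm:kalton-problem}
There is a countable uniformly discrete metric space whose free space fails the BAP.
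\end{theorem}

\begin{corollary}\label{cor:bad}
For every $\lambda\ge1$, there is a countably infinite, bounded, uniformly discrete metric space whose free space fails the $\lambda$-BAP.
\end{corollary}

\begin{proof}
Otherwise the free space of every ball in the space of Theorem~\ref{thm:kalton-problem} has the $\lambda$-BAP. Lemma~\ref{lem:limit}, applied to the operators $S_{k+1,1}$, then gives the $2\lambda$-BAP for the whole space.
\end{proof}

Fix a sequence $\{G_n\}_{n\in\omega}$ of nonzero finite-dimensional spaces such that every nonzero finite-dimensional space is approximated arbitrarily well, in the Banach--Mazur distance, by infinitely many $G_n$. Put $C_1=(\bigoplus_nG_n)_{\ell_1}$. We call an operator \emph{negligible} if it factors through $C_1$.

The identity of every countable $\ell_1$-sum of finite-dimensional spaces is negligible, since the summands can be matched with distinct $G_n$. In particular, $C_1\simeq\ell_1(C_1)\oplus W$ for some $W$. As $\ell_1(C_1)$ is isomorphic to its square, this gives $C_1\simeq\ell_1(C_1)\oplus C_1\simeq\ell_1(C_1)$. Pe\l czy\'nski's decomposition method \cite{pelczynski} now yields two absorption rules:
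\begin{align}
 \Id_W\text{ is negligible}\quad&\Longrightarrow\quad W\oplus C_1\simeq C_1,\label{eq:absorb}\\
 \Id_{C_1}\text{ factors through }E\quad&\Longrightarrow\quad E\oplus C_1\simeq E.\label{eq:contain}
\end{align}
Since $C_1\oplus C_1\simeq C_1$, sums of negligible operators are negligible. So are their compositions with arbitrary operators.

Write $E\sim F$ if there are operators $A\colon E\to F$ and $B\colon F\to E$ such that $\Id_E-BA$ and $\Id_F-AB$ are negligible. This is an equivalence relation. The following is a standard argument on isomorphism modulo an ideal.

\begin{lemma}\label{lem:stable}
If $E\sim F$, then $E\oplus C_1\simeq F\oplus C_1$.
\end{lemma}

\begin{proof}
Write $\Id_F-AB=\beta\alpha$ with $\alpha\colon F\to C_1$ and $\beta\colon C_1\to F$. The operator $Q(\mu,z)=A\mu+\beta z$ from $E\oplus C_1$ to $F$ has the right inverse $(B,\alpha)$. Hence $E\oplus C_1\simeq F\oplus W$, where $W=\ker Q$ is complemented. For $(\mu,z)\in W$, we have
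\[
 (\mu,z)=\bigl((\Id_E-BA)\mu-B\beta z,\ z\bigr).
\]
So the inclusion of $W$ in $E\oplus C_1$ is negligible. Composing it with a projection onto $W$ shows that $\Id_W$ is negligible. By \eqref{eq:absorb},
\[
 E\oplus C_1\simeq E\oplus C_1\oplus C_1\simeq F\oplus W\oplus C_1\simeq F\oplus C_1.\qedhere
\]
\end{proof}

\section{Flat partitions of unity}\label{sec:flat}
We introduce the partitions of unity on which the positive results rest, and prove that they exist for a dense open set of metrics. No assumption on the dimension or the weight of $X$ is needed.

\subsection{Flat partitions and their operators}

\begin{definition}\label{def:flat}
Let $d\in\Met(X)$ and $0<\epsilon\le1/2$. Let $\{\psi_a\}_{a\in N}$ be a locally finite partition of unity indexed by a uniformly discrete subset $N$ of $(X,d)$, and put
\[
 \Phi(x)=\sum_{a\in N}\psi_a(x)\delta_a.
\]
The partition is \emph{$\epsilon$-flat}, with \emph{radius} $r\in(0,1]$, if the following hold for all $x,y\in X$.
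\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{p:support} If $\psi_a(x)>0$, then $d(x,a)\le\epsilon$.
\item\label{p:flat} If $d(x,y)\le r$, then $\abs{\Phi(x)-\Phi(y)}\le\epsilon\,d(x,y)$.
\item\label{p:lip} $\norm{\Phi(x)-\Phi(y)}_d\le(1+\epsilon)\,d(x,y)$.
\end{enumerate}
The metric $d$ is \emph{partitionable} if it has an $\epsilon$-flat partition for every $\epsilon\in(0,1/2]$.
\end{definition}

The radius may always be decreased. If $d(x,y)\le r$, then by \ref{p:support} the support of $\Phi(x)-\Phi(y)$ has diameter at most $2\epsilon+r\le2$. Hence \ref{p:support}, \ref{p:flat} and \eqref{eq:variation} imply
\begin{equation}\label{eq:flat}
 d(x,y)\le r\quad\Longrightarrow\quad\norm{\Phi(x)-\Phi(y)}_d\le\epsilon\,d(x,y).
\end{equation}

By \ref{p:lip}, there is an operator $T\colon\F(X,d)\to\F(N,d)$ of norm at most $1+\epsilon$ with $T(\delta_x-\delta_y)=\Phi(x)-\Phi(y)$. We call it the \emph{operator of the partition}, and usually regard it as an operator on $\F(X,d)$. By \ref{p:support},
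\begin{equation}\label{eq:displacement}
 \norm{\Phi(x)-\delta_x}_d\le\epsilon.
\end{equation}
Consequently, the operators of $\epsilon_k$-flat partitions converge strongly to the identity when $\epsilon_k\to0$. By local finiteness, $T$ has finite rank on $\F(K)$ for every compact $K\subseteq X$.

\subsection{Stability under perturbation}

\begin{theorem}\label{thm:flat}
Let $X$ be metrizable and let $0<\epsilon\le1/2$. Then the set of metrics that have an $\epsilon$-flat partition contains a dense open subset of $\Met(X)$. In particular, a generic metric is partitionable.
\end{theorem}

\begin{proof}
Fix $d_0\in\Met(X)$ and $0<\theta\le\epsilon/3$. Put
\[
 \eta=\frac{\epsilon\theta}{12},\qquad\zeta=\frac{\eta}{2},\qquad K=\frac{32}{\epsilon},\qquad c_n=\frac{2^{-n}}{K}\quad(n\in\omega).
\]
We find $d_1\in\Met(X)$ with $\D(d_0,d_1)\le\theta$ such that every $d\in\Met(X)$ with $\D(d,d_1)<\zeta$ has an $\epsilon$-flat partition. This proves the theorem.

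\smallskip
\emph{Step 1: the metric $d_1$.}
Let $N\subseteq X$ be maximal among the sets whose distinct points are at $d_0$-distance at least $\eta$. The open $d_0$-balls of radius $\eta$ centered in $N$ cover $X$. By Stone's theorem \cite[Theorem~4.4.1]{engelking}, this cover has an open refinement $\{U_i\}_{i\in I}$ that is both locally finite and $\sigma$-discrete. Write $I$ as a disjoint union of sets $I_n$, $n\in\omega$, such that the $U_i$ with $i\in I_n$ are pairwise disjoint. Choose $p\colon I\to N$ with $d_0(x,p(i))<\eta$ for all $x\in U_i$. Choose also a partition of unity $\{\varphi_i\}_{i\in I}$ with $\{\varphi_i>0\}=U_i$.

By local finiteness,
\[
 \sigma(x,y)=\sum_{n\in\omega}\sum_{i\in I_n}\frac{\abs{\varphi_i(x)-\varphi_i(y)}}{c_n}
\]
is a continuous pseudometric. Put $d_1=d_0+\min\{\theta,\sigma\}$, and fix $d\in\Met(X)$ with $\D(d,d_1)<\zeta$. Distinct points of $N$ are at $d$-distance at least $\eta-\zeta>0$, so $N$ is uniformly discrete for $d$.

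If $d(x,y)\le\theta/2$, then $d_1(x,y)<\theta$, and hence $\sigma(x,y)\le d_1(x,y)\le d(x,y)+\zeta$. Therefore, for $i\in I_n$,
\begin{equation}\label{eq:coarse}
 d(x,y)\le\theta/2\quad\Longrightarrow\quad\abs{\varphi_i(x)-\varphi_i(y)}\le c_n\bigl(d(x,y)+\zeta\bigr).
\end{equation}

\smallskip
\emph{Step 2: removing the additive error.}
For $i\in I_n$, define
\[
 g_i(x)=\inf\{\varphi_i(y)+2c_nd(x,y)\mid y\in X,\ d(x,y)\le\theta/2\}.
\]
Taking $y=x$ gives $0\le g_i\le\varphi_i$. By \eqref{eq:coarse}, every $y$ allowed in the infimum satisfies
\[
 \varphi_i(y)+2c_nd(x,y)\ge\varphi_i(x)+c_n\bigl(d(x,y)-\zeta\bigr).
\]
It follows that $g_i\ge\varphi_i-c_n\zeta$, and that the infimum is unchanged if we allow only those $y$ with $d(x,y)\le\zeta$. If $d(x,x')\le\theta/4$, then every such $y$ is allowed in the definition of $g_i(x')$, because $\zeta\le\theta/4$. By the triangle inequality and symmetry,
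\begin{equation}\label{eq:local-lip}
 d(x,x')\le\theta/4\quad\Longrightarrow\quad\abs{g_i(x)-g_i(x')}\le2c_nd(x,x').
\end{equation}
In particular, $g_i$ is continuous.

Regard $g(x)=(g_i(x))_i$ and $\varphi(x)=(\varphi_i(x))_i$ as vectors in $\ell_1(I)$. For each $x$ and $n$, at most one $i\in I_n$ has $\varphi_i(x)>0$. Since $\sum_nc_n=2/K$, we obtain
\[
 1-\norm{g(x)}_1=\norm{\varphi(x)-g(x)}_1\le\frac{2\zeta}{K}\le\frac12.
\]
For the same reason, \eqref{eq:local-lip} gives $\norm{g(x)-g(x')}_1\le(8/K)\,d(x,x')$ when $d(x,x')\le\theta/4$. Put $h(x)=g(x)/\norm{g(x)}_1$. Then
\begin{equation}\label{eq:h-close}
 \norm{h(x)-\varphi(x)}_1\le\frac{4\zeta}{K}.
\end{equation}
Moreover, if $d(x,x')\le\theta/4$, then
\begin{equation}\label{eq:h-flat}
 \norm{h(x)-h(x')}_1\le\frac{2\norm{g(x)-g(x')}_1}{\norm{g(x)}_1}\le\frac{32}{K}\,d(x,x')=\epsilon\,d(x,x').
\end{equation}

\smallskip
\emph{Step 3: the partition.}
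For $a\in N$, put $\psi_a=\sum_{p(i)=a}h_i$. This is a locally finite partition of unity. If $\psi_a(x)>0$, then $d_0(x,a)<\eta$, and so $d(x,a)<\eta+\theta+\zeta\le\epsilon$. This is \ref{p:support}. Inequality \eqref{eq:h-flat} gives \ref{p:flat} with $r=\theta/4$. By \eqref{eq:flat}, condition \ref{p:lip} holds when $d(x,y)\le\theta/4$.

Let $d(x,y)>\theta/4$, and put $\mu=\Phi(x)-\Phi(y)$. Each $\Phi(z)$ is a probability measure supported within $d_0$-distance $\eta$ of $z$. Thus
\[
 \norm{\mu}_{d_0}\le d_0(x,y)+2\eta,\qquad\abs{\mu}\le2.
\]
By \eqref{eq:h-close}, and since $K\ge8$, we also have
\[
 \abs{\mu}\le\norm{\varphi(x)-\varphi(y)}_1+\frac{8\zeta}{K}\le\sigma(x,y)+\zeta.
\]
As $\theta+\zeta\le2$, the two bounds on $\abs{\mu}$ imply
\[
 \tfrac12(\theta+\zeta)\abs{\mu}\le\min\{\theta,\sigma(x,y)\}+\zeta.
\]
Since $d\le d_0+\theta+\zeta$, we may apply \eqref{eq:perturb} to get
\[
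 \norm{\mu}_d\le d_0(x,y)+2\eta+\min\{\theta,\sigma(x,y)\}+\zeta=d_1(x,y)+2\eta+\zeta\le d(x,y)+3\eta.
\]
Finally, $3\eta=\epsilon\theta/4<\epsilon\,d(x,y)$. This proves \ref{p:lip}.
\end{proof}

\section{Metrics containing a prescribed discrete space}\label{sec:plant}
The second construction places a given bounded uniformly discrete space inside $X$ so that its free space is complemented. Again the conclusion holds on an open set of metrics.

\begin{definition}\label{def:plant}
Let $(M,m)$ be a metric space with base point $t_0$, let $W\subseteq X$ be open, and let $d\in\Met(X)$. We say that $d$ \emph{plants $M$ in $W$} if, after multiplying $m$ by a positive constant, there are a $3$-Lipschitz map $j\colon M\to(W,d)$ and a $6$-Lipschitz map $\Pi\colon(X,d)\to\F(M)$ such that $\Pi$ vanishes outside $W$ and $\Pi(j(t))=\delta_t-\delta_{t_0}$ for all $t\in M$.
\end{definition}

In this situation $\widehat\Pi j_*=\Id$. So the identity of $\F(M)$ factors through $\F(X,d)$ with constant $18$.

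\begin{lemma}\label{lem:plant}
Let $(M,m)$ be a metric space with at least two points, all of whose nonzero distances lie in $[s,\theta]$, where $s>0$. Let $W\subseteq X$ be open, and let $j\colon M\to W$ be an injection whose image is closed and discrete in $X$. Then there is a continuous pseudometric $e\le3\theta$ on $X$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $e$ vanishes on $(X\setminus W)^2$, and $e(j(t),j(u))=m(t,u)$ for $t,u\in M$.
\item If $d\in\Met(X)$ satisfies $d\ge e-s/4$ on $X^2$ and $d(j(t),j(u))\le3m(t,u)$ for $t,u\in M$, then $d$ plants $M$ in $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\delta(t)=\delta_t-\delta_{t_0}$, so that $\norm{\delta(t)}\le\theta$. By collectionwise normality, there is a discrete family of open sets $V_t\subseteq W$ with $j(t)\in V_t$. Choose continuous functions $f_t\colon X\to[0,1]$ that vanish outside $V_t$ and satisfy $f_t(j(t))=1$. Put $f=\sum_tf_t$. The map
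\[
 \Theta(x)=\Bigl(\sum_{t\in M}\min\{1,2f_t(x)\}\,\delta(t),\ \theta f(x)\Bigr)\in\F(M)\oplus_1\R
\]
is continuous. Put $e(x,y)=\norm{\Theta(x)-\Theta(y)}$. Then $e\le3\theta$, and (i) holds.

Let $d$ be as in (ii), and put
\[
 g(x)=\max\{0,\ 1-4d(x,j(M))/\theta\}.
\]
If $g(x)>0$, then $d(x,j(t))<\theta/4$ for some $t$, and hence
\[
 \theta(1-f(x))\le e(x,j(t))<\theta/4+s/4\le\theta/2.
\]
So there is a unique $t(x)\in M$ with $f_{t(x)}(x)>1/2$. Define $\Pi(x)=g(x)\delta(t(x))$ if $g(x)>0$, and $\Pi(x)=0$ otherwise. Then $\Pi$ vanishes outside $W$, and $\Pi(j(t))=\delta(t)$.

The function $g$ is $(4/\theta)$-Lipschitz. If $g(x)=0$ or $g(y)=0$, this gives $\norm{\Pi(x)-\Pi(y)}\le4d(x,y)$. If both values are positive, then
\[
 \norm{\Pi(x)-\Pi(y)}\le4d(x,y)+m(t(x),t(y)).
\]
When $t(x)\ne t(y)$, the first coordinate of $\Theta$ shows that
\[
 m(t(x),t(y))\le e(x,y)\le d(x,y)+\tfrac14m(t(x),t(y)).
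\]
Thus $m(t(x),t(y))\le\frac43d(x,y)$, and $\Pi$ is $6$-Lipschitz.
\end{proof}

\begin{proposition}\label{prop:plant}
Let $X$ be metrizable.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $X$ is not discrete, then the identity of $C_1$ factors through $\F(X,d)$ for generic $d\in\Met(X)$.
\item If $X$ is not locally compact and $M$ is countably infinite, bounded and uniformly discrete, then a generic $d\in\Met(X)$ plants $M$ in $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both parts use the following observation. Let $M$ be bounded and uniformly discrete, with at least two points. Given $d_0\in\Met(X)$ and $\theta>0$, rescale $M$ so that its nonzero distances lie in $[s,\theta]$ for some $s>0$. Suppose that an open set $W$ contains a set of the cardinality of $M$ that is closed and discrete in $X$ and has $d_0$-diameter at most $s$. Let $j$ be a bijection from $M$ onto this set, and take $e$ from Lemma~\ref{lem:plant}. Then $\D(d_0,d_0+e)\le3\theta$. If $\D(d,d_0+e)<s/4$, then $d\ge e-s/4$, and for $t\ne u$ we have
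\[
 d(j(t),j(u))\le s+m(t,u)+s/4\le3m(t,u).
\]
So every such $d$ plants $M$ in $W$.

For (ii), let $z\in X$ have no compact neighborhood. Every closed $d_0$-ball about $z$ of positive radius contains an infinite closed discrete set. By the observation, the metrics that plant $M$ in $X$ contain a dense open set.

For (i), let $z$ be a nonisolated point. Using annuli about $z$, choose pairwise disjoint open sets $W_n$, $n\in\omega$, such that $W_n$ has at least $n$ points and every neighborhood of $z$ contains all but finitely many $W_n$. By Corollary~\ref{cor:finite}, there are finite metric spaces $M_k$ such that the identity of $G_k$ factors through $\F(M_k)$ with constant $3$. The $d_0$-diameters of the $W_n$ tend to zero for every $d_0\in\Met(X)$. So, by the observation, for all $k,l\in\omega$ the metrics that plant $M_k$ in some $W_n$ with $n\ge l$ contain a dense open set.

Hence, for generic $d$, there are $n_0<n_1<\cdots$ such that $d$ plants $M_k$ in $W_{n_k}$. Let $j_k$ and $\Pi_k$ be the corresponding maps, and put $Z=(\bigoplus_k\F(M_k))_{\ell_1}$. At each point of $X$, at most one $\Pi_k$ is nonzero. Therefore $\Pi=(\Pi_k)_k\colon X\to Z$ is $12$-Lipschitz. The operator $A(\mu_k)_k=\sum_k(j_k)_*\mu_k$ from $Z$ to $\F(X,d)$ has norm at most $3$. Since $\Pi_k$ vanishes on $j_l(M_l)$ for $l\ne k$, we have $\widehat\Pi A=\Id_Z$. Finally, the identity of $C_1$ factors through $Z$.
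\end{proof}

\section{The approximation theorem}\label{sec:main}
Theorem~\ref{thm:flat} reduces the AP of a generic metric to the AP of its nets. For proper metrics, it also gives the MAP.

\begin{proposition}\label{prop:ap}
Let $d\in\Met(X)$ be partitionable. Then $\F(X,d)$ has the AP. If $d$ is also proper, then $\F(X,d)$ has the MAP.
\end{proposition}

\begin{proof}
For $k\ge2$, let $T_k$ be the operator of a $(1/k)$-flat partition, and let $N_k$ be its index set. These operators are uniformly bounded and converge strongly to the identity. The range of $T_k$ lies in $\F(N_k)$, which has the AP because $N_k$ is uniformly discrete. So $\F(X,d)$ has the AP by Lemma~\ref{lem:limit}.

Assume that $d$ is proper, and take $S_{k,k}$ from Lemma~\ref{lem:cutoff}(i). Its range lies in the free space of a compact ball, so $T_kS_{k,k}$ has finite rank. These products have norm at most $(1+1/k)^2$ and converge strongly to the identity. Dividing them by $(1+1/k)^2$ proves the MAP.
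\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ap}]
A generic metric is partitionable by Theorem~\ref{thm:flat}. Apply Proposition~\ref{prop:ap}.
\end{proof}

\section{Components of the space of metrics}\label{sec:components}
We now assume that $X$ is locally compact. We first show that the small-scale part of a generic free space factors through an $\ell_1$-sum of finite-dimensional spaces. We then deduce Theorems~\ref{thm:components} and~\ref{thm:compact}.

\subsection{Decomposition by scale and position}

\begin{lemma}\label{lem:scales}
Let $d\in\Met(X)$ be partitionable, and let $K\subseteq X$ be nonempty and compact. Then there are finite-dimensional subspaces $E_k\subseteq\F(X,d)$, $k\ge1$, and an operator $J\colon\F(K)\to(\bigoplus_kE_k)_{\ell_1}$ of norm at most $9$, such that $\sum_k(J\mu)_k=\mu$ for every $\mu\in\F(K)$.
\end{lemma}

\begin{proof}
Put $r_0=1$ and $T_0=0$. For $k\ge1$, choose recursively $\epsilon_k=2^{-k-1}r_{k-1}$ and an $\epsilon_k$-flat partition with radius $r_k\le r_{k-1}/2$. Let $T_k$ be its operator.

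Fix distinct $x,y\in X$, and put $u=\delta_x-\delta_y$ and $t=d(x,y)$. Let $l\ge1$ be the least index with $r_l<t$. If $1\le k<l$, then $t\le r_k$, so \eqref{eq:flat} gives $\norm{T_ku}\le2^{-k}t$. If $k>l$, then \eqref{eq:displacement} gives
\[
 \norm{T_ku-u}\le2\epsilon_k=2^{-k}r_{k-1}\le2^{-k}t.
\]
Also $\norm{T_lu-u}\le3t$. Put $v_k=0$ for $k<l$, and $v_k=u$ for $k\ge l$. Then $\sum_k\norm{T_ku-v_k}\le4t$, and therefore
\[
 \sum_{k\ge1}\norm{(T_k-T_{k-1})u}\le\sum_{k\ge1}\norm{v_k-v_{k-1}}+8t=9t.
\]
By linearization, $J\mu=((T_k-T_{k-1})\mu)_{k\ge1}$ defines an operator of norm at most $9$ into $\ell_1(\F(X,d))$. Its coordinates sum to $\lim_kT_k\mu=\mu$. The spaces $E_k=(T_k-T_{k-1})\F(K)$ are finite-dimensional because $K$ is compact.
\end{proof}

\begin{proposition}\label{prop:local}
Let $d\in\Met(X)$ be partitionable and uniformly locally compact. Then there is a flat partition, with index set $N$ and operator $T$, such that $\Id-T$ factors through an $\ell_1$-sum of finite-dimensional spaces indexed by $N\times\omega$.
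\end{proposition}

\begin{proof}
Choose $\epsilon\le1/2$ such that all closed $\epsilon$-balls are compact. Let $\{\psi_a\}_{a\in N}$ be an $\epsilon$-flat partition with radius $r$, and put $B_a=B(a,\epsilon)$. By \ref{p:support}, we can define
\[
 \Lambda\colon X\to Y=\Bigl(\bigoplus_{a\in N}\F(B_a)\Bigr)_{\ell_1},\qquad
 \Lambda(x)=\bigl(\psi_a(x)(\delta_x-\delta_a)\bigr)_{a\in N},
\]
and $\norm{\Lambda(x)}\le\epsilon$. Hence $\norm{\Lambda(x)-\Lambda(y)}\le d(x,y)/r$ when $d(x,y)>r$.

Suppose that $d(x,y)\le r$. Computed in $\F(X,d)$, the $a$-th coordinate of $\Lambda(x)-\Lambda(y)$ is
\[
 \psi_a(x)(\delta_x-\delta_y)+\bigl(\psi_a(x)-\psi_a(y)\bigr)(\delta_y-\delta_a).
\]
If $\psi_a(x)\ne\psi_a(y)$, then $d(y,a)\le\epsilon+r\le2$. So \ref{p:flat} gives $\norm{\Lambda(x)-\Lambda(y)}\le(1+2\epsilon)d(x,y)$. Thus $\Lambda$ is Lipschitz.

Let $Q\colon Y\to\F(X,d)$ be the summation operator. Since $Q\Lambda(x)=\delta_x-\Phi(x)$, we have $Q\widehat\Lambda=\Id-T$. Apply Lemma~\ref{lem:scales} to each $B_a$. The bound $9$ does not depend on $a$, so $Q$ factors through an $\ell_1$-sum of the required form.
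\end{proof}

\subsection{The generic isomorphism type}

The next lemma allows us to change nets. A related comparison of nets in Banach spaces is due to H\'ajek and Novotn\'y \cite{hajek-novotny}.

\begin{lemma}\label{lem:nets}
Let $X$ be separable.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $N$ is a countable uniformly discrete metric space, then every bounded map $\Gamma$ from $N$ to a Banach space is Lipschitz, and $\widehat\Gamma$ is negligible.
\item If $\D(d,d_0)<\infty$, and $N$ and $N_0$ are nets in $(X,d)$ and $(X,d_0)$, respectively, then $\F(N,d)\sim\F(N_0,d_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The map sending $a\in N$ to the $a$-th unit vector of $\ell_1(N)$ is Lipschitz. The assignment of $\Gamma(a)$ to this unit vector extends to an operator on $\ell_1(N)$. So $\widehat\Gamma$ factors through $\ell_1(N)$.

(ii) Both nets are countable. Choose maps $q\colon N\to N_0$ and $q'\colon N_0\to N$ that move points by a bounded distance; this condition means the same for $d$ and $d_0$. Each map increases distances by at most an additive constant, and its domain is uniformly discrete. Hence both are Lipschitz. The operator $\Id-q'_*q_*$ is the linearization of the bounded map $a\mapsto\delta_a-\delta_{q'(q(a))}$, so it is negligible by (i). The same holds for $\Id-q_*q'_*$.
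\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:components}]
By Theorems~\ref{thm:baire} and~\ref{thm:flat} and Proposition~\ref{prop:plant}(i), a generic $d\in\Cc(d_0)$ is uniformly locally compact and partitionable, and the identity of $C_1$ factors through $\F(X,d)$. Fix such a $d$, and take $N$ and $T$ from Proposition~\ref{prop:local}. By \ref{p:support}, the set $N$ is a net in $(X,d)$. It is countable because $X$ is separable.

Regard $T$ as an operator into $\F(N,d)$, and let $\iota\colon\F(N,d)\to\F(X,d)$ be the inclusion. Then $\Id-\iota T$ is negligible by Proposition~\ref{prop:local}. The operator $\Id-T\iota$ is the linearization of the bounded map $a\mapsto\delta_a-\Phi(a)$ on $N$, so it is negligible by Lemma~\ref{lem:nets}(i). Together with Lemma~\ref{lem:nets}(ii), this gives
\[
 \F(X,d)\sim\F(N,d)\sim\F(N_0,d_0).
\]
By \eqref{eq:contain} and Lemma~\ref{lem:stable},
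\[
 \F(X,d)\simeq\F(X,d)\oplus C_1\simeq\F(N_0,d_0)\oplus C_1.
\]

If $d_0$ is bounded, we may take a single point for $N_0$, and we get $\F(X,d)\simeq C_1$. If $d_0$ is proper, then all balls in $N_0$ are finite. By Lemma~\ref{lem:cutoff}(ii), the identity of $\F(N_0,d_0)$ is negligible, so \eqref{eq:absorb} again gives $\F(X,d)\simeq C_1$. In this case $d$ is proper too, and $\F(X,d)$ has the MAP by Proposition~\ref{prop:ap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
An infinite compact metrizable space is nondiscrete, second-countable and locally compact. All its compatible metrics are proper, and they form a single component. Apply Theorem~\ref{thm:components}.
\end{proof}

\section{The bounded approximation property}\label{sec:bap}
For the negative results, we plant the spaces of Corollary~\ref{cor:bad}. In any noncompact space this can be done at large scales. Near a point with no compact neighborhood, it can be done at arbitrarily small scales. For each integer $n\ge1$, fix a countably infinite, bounded, uniformly discrete space $(P_n,m_n)$ whose free space fails the $18n$-BAP. If $d$ plants every $P_n$, then $\F(X,d)$ fails the $n$-BAP for every $n$, and hence it fails the BAP.

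\begin{proof}[Proof of Theorem~\ref{thm:bap}]
Theorem~\ref{thm:flat} and Proposition~\ref{prop:ap} give \ref{k:compact}$\Rightarrow$\ref{k:map}. The implication \ref{k:map}$\Rightarrow$\ref{k:bap} is trivial.

Assume that $X$ is not compact. Split an infinite closed discrete subset of $X$ into infinite sets $A_n$, $n\ge1$, and choose a discrete family of open sets $W_n\supseteq A_n$. Rescale each $P_n$ so that its nonzero distances are at least $1$. Choose an injection $j_n\colon P_n\to A_n$, and let $e_n$ be the pseudometric given by Lemma~\ref{lem:plant} for $W_n$ and $s=1$. Near each point of $X^2$, at most two of the $e_n$ are nonzero. So, if $d_0\in\Met(X)$ is bounded by $1$, then $d_1=d_0+\sum_ne_n$ belongs to $\Met(X)$.

Let $d\in\Met(X)$ satisfy $\D(d,d_1)<1/4$. Then $d\ge e_n-1/4$ for every $n$. For $l\ne n$, the pseudometric $e_l$ vanishes on $A_n^2$. Hence, for distinct $t,u\in P_n$,
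\[
 d(j_n(t),j_n(u))\le1+m_n(t,u)+1/4\le3m_n(t,u).
\]
So $d$ plants every $P_n$. We have found a nonempty open set of metrics whose free spaces fail the BAP. Since $\Met(X)$ is Baire, \ref{k:bap} fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bap-bounded}]
Assume \ref{l:lc}. A generic $d\in\BMet(X)$ is partitionable and uniformly locally compact. Take $N$ and $T$ from Proposition~\ref{prop:local}. The operator $T$ factors through $\F(N,d)$, which is isomorphic to some $\ell_1(I)$ because $d$ is bounded. Therefore $\Id=T+(\Id-T)$ factors through an $\ell_1$-sum of finite-dimensional spaces. This proves \ref{l:bounded}.

The implication \ref{l:bounded}$\Rightarrow$\ref{l:nonmeager} holds because $\BMet(X)$ is a nonempty open subset of a Baire space.

If $X$ is not locally compact, then a generic $d\in\Met(X)$ plants every $P_n$, by Proposition~\ref{prop:plant}(ii). So \ref{l:nonmeager} fails. The last assertion follows from this and Theorem~\ref{thm:ap}.
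\end{proof}

\begin{remark}
For spaces that are not locally compact, we do not know whether $\BMet(X)$ has a generic isomorphism type. By Theorem~\ref{thm:bap-bounded}, such a type could not be $C_1$.
\end{remark}

\section{Metrics whose free space is an $\ell_1$-space}\label{sec:ell1}
We prove Theorem~\ref{thm:ell1} by defining a metric from a refining sequence of partitions of unity. The argument is related to the use of stochastic embeddings into trees to compute free spaces; see \cite{gartland}. We use the theorem of Pe\l czy\'nski and K\"othe that every complemented subspace of $\ell_1(I)$ is isomorphic to $\ell_1(I')$ for some set $I'$ \cite{pelczynski,koethe}.

\begin{proof}[Proof of Theorem~\ref{thm:ell1}]
Fix $d_0\in\BMet(X)$. After rescaling, we may assume that $d_0\le1$. We construct locally finite partitions of unity $\{\varphi_t\}_{t\in I_k}$, $k\in\omega$, and write
\[
 U_t=\{\varphi_t>0\},\qquad\rho_k(x,y)=\sum_{t\in I_k}\abs{\varphi_t(x)-\varphi_t(y)}.
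\]
Each $\rho_k$ is a continuous pseudometric bounded by $2$.

The partition for $k=0$ consists of the constant function $1$. For $k\ge1$, choose a locally finite partition of unity $\{\xi_l\}_l$ such that every set $\{\xi_l>0\}$ has diameter at most $2^{-k}$ for the compatible metric $d_0+\sum_{j<k}2^{-j}\rho_j$. Let $I_k$ consist of the pairs $t=(s,l)$ with $s\in I_{k-1}$ and $\varphi_s\xi_l\ne0$. Put $\varphi_t=\varphi_s\xi_l$ and $t^-=s$. Then $U_t\subseteq U_{t^-}$ and $\varphi_s=\sum_{t^-=s}\varphi_t$.

Define
\[
 d=d_0+\sum_{k\in\omega}2^{-k}\rho_k\in\BMet(X).
\]
For $t\in I_k$, the $d$-diameter of $U_t$ is at most $2^{-k}+2\sum_{j\ge k}2^{-j}=5\cdot2^{-k}$. Choose $x_t\in U_t$, and let $I$ be the disjoint union of the $I_k$ with $k\ge1$. The map
\[
 \Gamma\colon(X,d)\to\ell_1(I),\qquad\Gamma(x)_t=2^{-k}\varphi_t(x)\quad(t\in I_k),
\]
is $1$-Lipschitz. Let $S\colon\ell_1(I)\to\F(X,d)$ send the unit vector indexed by $t\in I_k$ to $2^k(\delta_{x_t}-\delta_{x_{t^-}})$. Since $x_t$ and $x_{t^-}$ both lie in $U_{t^-}$, we have $\norm{S}\le10$.

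Put $\nu_k(x)=\sum_{t\in I_k}\varphi_t(x)\delta_{x_t}$. Then $\norm{\nu_k(x)-\delta_x}_d\le5\cdot2^{-k}$, and $\nu_0=\nu_0(x)$ does not depend on $x$. Hence
\[
 S\Gamma(x)=\sum_{k\ge1}\bigl(\nu_k(x)-\nu_{k-1}(x)\bigr)=\delta_x-\nu_0.
\]
Thus $S\widehat\Gamma=\Id$, and $\F(X,d)$ is isomorphic to a complemented subspace of $\ell_1(I)$. It is infinite-dimensional and has density $\kappa$, so it is isomorphic to $\ell_1(\kappa)$.

For $0<\theta<1$, the metric $d_\theta=(1-\theta)d_0+\theta d$ satisfies $\theta d\le d_\theta\le d$. Therefore $\F(X,d_\theta)\simeq\ell_1(\kappa)$. Since $\D(d_\theta,d_0)\to0$ as $\theta\to0$, this proves density.

Finally, if $X$ is not discrete, then the generic free space contains an isomorphic copy of $C_1$, by Proposition~\ref{prop:plant}(i). The space $C_1$ contains the spaces $\ell_\infty^n$ uniformly, whereas $\ell_1(\kappa)$ has cotype $2$. So the generic free space is not isomorphic to $\ell_1(\kappa)$.
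\end{proof}

\end{document}
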